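\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\title[Critical attraction on Cartan-Hadamard manifolds]{The critical attraction for aggregation-diffusion ground states on Cartan-Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calK}{\mathcal K}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\ad}{\operatorname{ad}}
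\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\d{\mathrm d}

\begin{document}

\begin{abstract}
We study ground states of a free energy made of the Boltzmann entropy and an attractive interaction $h(d(x,y))$. For every non-flat homogeneous Cartan-Hadamard manifold, we prove that the growth of $h$ which separates existence from spreading is $a\theta+(r+1)\log\theta$, where $a$ is the volume entropy and $r$ the algebraic rank. In rank one, existence is decided by an integral test. This closes the gap between the necessary and the sufficient conditions of Fetecau and Park. The proof rests on a logarithmic Hardy-Littlewood-Sobolev inequality with an optimal kernel. We also show that without homogeneity, in dimensions $n\geq3$, no linear growth rate guarantees a minimizer with prescribed centre of mass.
\end{abstract}

\maketitle

\section{Introduction}
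Let $M$ be an $n$-dimensional Cartan-Hadamard manifold with distance $d$, and let $W(x,y)=h(d(x,y))$ with $h$ non-decreasing. The free energy of a probability density $\rho$ on $M$ is
\begin{equation}\label{eqn:energy}
E[\rho]=\int_M\rho\log\rho\,\d x+\frac12\iint_{M\times M}h(d(x,y))\rho(x)\rho(y)\,\d x\,\d y .
\end{equation}
Its formal Wasserstein gradient flow is the aggregation-diffusion equation
\[
\partial_t\rho=\Delta\rho+\nabla\cdot(\rho\nabla W*\rho),\qquad W*\rho(x)=\int_MW(x,y)\rho(y)\,\d y .
\]
Ground states fail to exist if the attraction is too strong at short range (blow-up) or too weak at long range (spreading).

In $\bbr^n$, Carrillo, Delgadino and Patacchini \cite{CDP} showed that $2n\log\theta$ is the critical potential at both ends, by means of the logarithmic Hardy-Littlewood-Sobolev (HLS) inequality \cite{CL}. The problem on Cartan-Hadamard manifolds was introduced by Fetecau and Park \cite{FP}. When the sectional curvatures satisfy $\calK\leq-c_M<0$, they proved that spreading occurs if the slope of $h$ at infinity is below $(n-1)\sqrt{c_M}$. When $\calK\geq-c_m$, they obtained minimizers with a given centre of mass if $h$ is superlinear, or if $M$ is homogeneous and the slope exceeds $2(n-1)\sqrt{c_m}$. Later papers treat unbounded curvature \cite{FP2}, slow diffusion \cite{CFP1} and fast diffusion \cite{CFP2}. The two slopes above differ by a factor of two even on the hyperbolic space, and we are not aware of work that narrows this gap.

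We answer two questions. \emph{What is the exact critical growth on a homogeneous manifold? Is homogeneity needed for linear growth to suffice?} The critical growth turns out to be
\[
a\theta+(r+1)\log\theta,
\]
with $a$ the volume entropy and $r$ the algebraic rank of $M$. Homogeneity cannot be dropped: for $n\geq3$ there are manifolds with $-1\leq\calK\leq0$, and potentials of arbitrarily large slope, for which existence fails.

Our main tool is a logarithmic HLS inequality whose kernel is the critical potential. The inequality of \cite{FP} comes from normal coordinates at a pole. We use instead the description of $M$ as a solvable group $N\rtimes\bbr^r$ \cite{AW1,AW2,He}. Passing to such coordinates to bound radial convolutions is familiar from the Kunze-Stein phenomenon on symmetric spaces; see \cite{Io}. A curvature inequality for the roots identifies the slope $a$, and o-minimality removes the logarithmic losses in the estimates on $N$.

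Section \ref{sec:prelim} states the results and Section \ref{sec:geom} describes the geometry. Nonexistence is proved in Section \ref{sec:non}, the HLS inequality in Section \ref{sec:HLS}, and existence in Section \ref{sec:exist}. Section \ref{sec:general} contains the non-homogeneous example. The curvature computations are in the Appendix.

\section{Assumptions and main results}\label{sec:prelim}
\subsection{Assumptions, definitions and setup}
We work under the following hypotheses.
\smallskip

\noindent(\textbf M) $M$ is a Cartan-Hadamard manifold of dimension $n\geq2$ with sectional curvatures bounded below.
\smallskip

\noindent(\textbf W) $h:[0,\infty)\to[-\infty,\infty)$ is non-decreasing and lower semi-continuous.
\smallskip

\emph{Admissible densities.} Fix $o\in M$ and put $\theta_x=d(o,x)$, $B_R=B_R(o)$. Let $\calA$ be the set of probability densities with finite first moment, and, as in \cite{FP},
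\[
\calP_o(M)=\Big\{\rho\in\calA:\int_M\log_ox\,\rho(x)\,\d x=0\Big\}.
\]
Every $\rho\in\calA$ has a centre of mass and $E$ is invariant under isometries. So on a homogeneous manifold it is equivalent to minimize over $\calA$ or over $\calP_o(M)$. Minimizers are required to have finite energy.

\emph{The energy.} Write $\calS[\rho]=\int\rho\log\rho$, and fix $b>0$ such that $e^{-b\theta_x}$ is integrable. From $st\leq e^s+t\log t$ we get, for probability densities $\rho,f,g$ and $\delta\leq1$,
\begin{gather}
-\rho\log\rho\leq b\theta_x\rho+e^{-b\theta_x},\label{eqn:neg}\\
\iint_{d<\delta}\log\frac1d\,f(x)g(y)\leq C\delta^{n-1}+\Big(\sup_y\int_{B_\delta(y)}f\Big)\int g\log_+g.\label{eqn:short}
\end{gather}
Thus $\calS>-\infty$ on $\calA$. We set $E[\rho]=+\infty$ if the entropy or the positive part of the interaction is infinite. Relative entropy with respect to $e^{-b\theta_x}\d x$ is weakly lower semi-continuous. Hence so is $\calS$, along sequences whose first moments converge.

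\begin{lemma}[Euler-Lagrange equation]\label{lem:EL}
Let $\rho$ minimize $E$ in $\calA$, or among densities supported in a given ball, or in $\calP_o(M)$. Then for some $\lambda\in T_oM$, which is zero in the first two cases,
\[
\log\rho+W*\rho=2E[\rho]-\calS[\rho]+\lambda\cdot\log_ox\qquad\text{a.e. on }\{\rho>0\}.
\]
In the first and third cases, if $h\leq C(1+\theta)$, then $\rho>0$ a.e.
\end{lemma}
\begin{proof}
Use the variations $\rho(1+t\varphi)$ with $\varphi$ bounded and compatible with the constraints. The constant is found by integrating against $\rho$. If $\{\rho=0\}$ has positive volume, take a bounded, compactly supported admissible $\sigma$ that charges it. Then $E[(1-t)\rho+t\sigma]\leq E[\rho]+ct\log t+Ct$ with $c>0$, a contradiction.
\end{proof}

\subsection{Main results}
For $M$ homogeneous and not flat, let
\[
a=\lim_{R\to\infty}R^{-1}\log|B_R|>0,
\]
and let $r$ be the algebraic rank, defined in Section \ref{sec:geom}. It is the usual rank for symmetric spaces, and $r=1$ if $\calK<0$. Put
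\[
h_\flat(\theta)=a\theta+(r+1)\log(1+\theta),\qquad h_*(\theta)=h_\flat(\theta)+2n\log\frac{\theta}{1+\theta}.
\]

\begin{theorem}[Nonexistence]\label{thm:non}
Let $M$ be homogeneous and not flat.
\begin{enumerate}[(i)]
\item If $\liminf_{\theta\to0+}(h-h_*)=-\infty$ or $\lim_{\theta\to\infty}(h-h_*)=-\infty$, then $\inf_\calA E=-\infty$.
\item Suppose $r=1$ and $h\leq h_*+\phi$ on $[1,\infty)$, where $\phi$ is non-decreasing, $\phi=O(\theta)$ and $\int_1^\infty e^{-\phi(\theta)}\d\theta/\theta=\infty$. Then $E$ has no minimizer in $\calA$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Existence]\label{thm:exist}
Let $M$ be homogeneous and not flat. If $h-h_*$ is bounded below, then $E$ is bounded below on $\calA$. Suppose moreover that
\[
h(\theta)-h_*(\theta)\to+\infty\qquad\text{as }\theta\to0+\text{ and as }\theta\to\infty .
\]
If $r=1$, suppose also that $h\geq h_*+\phi$ on $[1,\infty)$ for a non-decreasing $\phi$ with $\int_1^\infty e^{-\phi(\theta)}\d\theta/\theta<\infty$. Then $E$ has a global minimizer in $\calA$, and hence in $\calP_o(M)$ for every $o$.
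\end{theorem}

For $r\geq2$ the growth of $h$ does not decide the borderline case.

\begin{proposition}\label{prop:border}
Let $M$ be homogeneous and not flat, with $r\geq2$. Among the potentials with $h-h_\flat$ bounded, some admit a minimizer in $\calA$ and some do not.
\end{proposition}

\begin{theorem}[General manifolds]\label{thm:general}
For every $n\geq3$ and $A_0>0$ there are an $n$-dimensional Cartan-Hadamard manifold with $-1\leq\calK\leq0$, a point $o$, and a potential $h\geq0$ satisfying \textup{(\textbf W)} and $A_0\leq\lim_{\theta\to\infty}h(\theta)/\theta<\infty$, such that the infimum of $E$ on $\calP_o(M)$ is finite and not attained.
\end{theorem}

\begin{remark}[Comparison with earlier results]
Volume comparison gives $(n-1)\sqrt{c_M}\leq a\leq(n-1)\sqrt{c_m}$. So the hypothesis $A_2>2(n-1)$ of \cite[Theorem 2.3]{FP} can be replaced by $A_2>n-1$. On the hyperbolic space of curvature $-1$, a potential that is bounded near $0$ and equals
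\[
A\theta+B\log\theta+B'\log\log\theta+O(1)
\]
at infinity has a ground state if and only if $(A,B,B')>(n-1,2,1)$ in lexicographic order. Theorem \ref{thm:general} shows that, for $n\geq3$, superlinear growth in \cite[Theorem 2.2]{FP} cannot be replaced by a slope depending on $n$ and $c_m$. We do not decide that question for $n=2$. Nor do we decide attainment when $h=2n\log\theta+O(1)$ near $0$.
\end{remark}

\section{Geometry of homogeneous Cartan-Hadamard manifolds}\label{sec:geom}
In Sections \ref{sec:geom}--\ref{sec:exist}, $M$ is homogeneous and not flat. We use the following results of Azencott and Wilson \cite{AW1,AW2}, with the Euclidean factor of $M$ represented by its translations. The manifold $M$ is isometric to a simply connected solvable Lie group with a left-invariant metric. If $\fs$ is its Lie algebra and $\fn=[\fs,\fs]$, then $\fa=\fn^\perp$ is abelian. For some $H_0\in\fa$, all eigenvalues of $\ad H_0$ on $\fn$ have positive real part.

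The \emph{algebraic rank} is $r=\dim\fa$. We take $o$ to be the identity and write points as $x=ue^\alpha$, with $\alpha\in\fa$ and $u$ in the nilpotent group $N=\exp\fn$. The sets $ue^{\fa}$ are totally geodesic flats, and $x\mapsto\alpha$ is $1$-Lipschitz. Let $T_\alpha$ be conjugation by $e^\alpha$, acting on $N$ or on $\fn$. Let $D_H$ be the symmetric part of $\ad H$.

Group the generalized weight spaces of $\fa$ according to the ray that contains the real part of the weight. This gives $\fn=\fn_1\oplus\dots\oplus\fn_m$; we call the summands \emph{blocks}. Put
\[
\gamma_i(H)=\tr(\ad H|_{\fn_i}),\qquad \sigma=\sum_i\gamma_i,\qquad \Phi(H)=\sum_i|\gamma_i(H)|.
\]
A vector $H$ is \emph{regular} if no $\gamma_i(H)$ vanishes. From now on $a$ denotes $|\sigma|$, and we write $\sigma=a\la\nu,\cdot\ra$. That this is the volume entropy is known \cite{PS}, and it also follows from \eqref{eqn:test} and \eqref{eqn:growth} below.

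\begin{lemma}\label{lem:structure}
\begin{enumerate}[(i)]
\item The blocks are orthogonal, and $D_H|_{\fn_i}=\gamma_i(H)D_i$ with $D_i$ positive definite of trace one.
\item Let $\fn_i^0$ be the set of elements of $\fn_i$ that commute with all other blocks, and $\fn_i^1$ its orthogonal complement in $\fn_i$. Both are invariant under $\ad\fa$ and $D_i$, and $\ad\fa$ commutes with $D_i$ on $\fn_i^1$.
\item $\Phi(H)\leq a|H|$ for all $H\in\fa$. If equality holds and $H\neq0$, then $H$ is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{app}. Parts (i) and (ii) belong in substance to the structure theory of \cite{AW1,AW2}. For symmetric spaces, the inequality in (iii) is a classical property of root systems; see \cite{Ko}.
\end{proof}

By (i), there is $c>0$ such that
\begin{equation}\label{eqn:contract}
\|T_\alpha|_{\fn_i}\|\leq e^{c\gamma_i(\alpha)}\qquad\text{whenever }\gamma_i(\alpha)\leq0 .
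\end{equation}
In particular, the image under $T_\alpha$ of a centred ball of $\fn_i$ depends only on $\gamma_i(\alpha)$ and increases with it.

\section{Nonexistence of a global minimizer}\label{sec:non}
Fix a compact neighbourhood $\calB$ of the identity in $N$. For $R\geq1$ let
\[
\Omega_R=\{ue^{-t\nu+\beta}:u\in\calB,\ R\leq t<2R,\ \beta\in\fa,\ \beta\perp\nu,\ |\beta|\leq\sqrt R\}.
\]
The volume element is $\d x=e^{-\sigma(\alpha)}\d u\,\d\alpha$. Therefore
\begin{equation}\label{eqn:test}
t\leq\theta_x\leq t+C\ \text{ on }\Omega_R,\qquad\int_{\Omega_R}e^{-at}\,\d x=cR^{(r+1)/2}.
\end{equation}
Let $\rho_R$ be the probability density proportional to $e^{-at}\mathbf 1_{\Omega_R}$. Under $\rho_R$ the variable $t$ is uniform on $[R,2R]$, so $\calS[\rho_R]=-\frac32aR-\frac{r+1}2\log R-\log c$. For two points of $\Omega_R$ we have $|t-t'|\leq d\leq t+t'+C$. Writing $E_\flat$ for the energy with potential $h_\flat$, we conclude that
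\begin{equation}\label{eqn:spread}
E_\flat[\rho_R]\leq C,\qquad d\to\infty\text{ in }\rho_R\otimes\rho_R\text{-probability as }R\to\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:non}]
(i) As in \cite{FP}, the uniform density on $B_R$ has energy at most $C-n\log R+h(2R)/2$, which settles the condition at $0$. Under the condition at infinity, $h-h_\flat$ is bounded above and tends to $-\infty$. So $E[\rho_R]\to-\infty$ by \eqref{eqn:spread}.

(ii) We may assume that $\phi\geq0$ is defined and non-decreasing on $[0,\infty)$. Then $h\leq h_\flat+\phi+C$ everywhere. Suppose $\rho\in\calA$ is a minimizer. Since $h_\flat$ is Lipschitz and $\phi(d(x,y))\leq\phi(2\theta_x)+C(1+\theta_y)$,
\[
W*\rho(x)\leq h_\flat(\theta_x)+\phi(2\theta_x)+C .
\]
Lemma \ref{lem:EL} gives $\rho\geq ce^{-a\theta_x-\phi(2\theta_x)}(1+\theta_x)^{-2}$. By \eqref{eqn:test}, $\int_{\Omega_R}\theta_x\rho\geq ce^{-\phi(8R)}$ for large $R$. Summing over $R=2^j$, we find that the first moment of $\rho$ is infinite, a contradiction.
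\end{proof}

\section{Logarithmic HLS inequality with the critical kernel}\label{sec:HLS}
\begin{theorem}\label{thm:HLS}
There is $C=C(M)$ such that for all $f,g\in\calA$ of finite entropy,
\begin{equation}\label{eqn:HLS}
\calS[f]+\calS[g]+\iint h_*(d(x,y))f(x)g(y)\,\d x\,\d y\geq-C .
\end{equation}
If $r=1$ and $f,g$ are supported in $B_R,B_{R'}$ respectively, then also
\begin{equation}\label{eqn:HLS1}
\calS[f]+\calS[g]+a\iint d(x,y)f(x)g(y)\,\d x\,\d y\geq-C-\log(RR').
\end{equation}
\end{theorem}

Most of the proof is a study of the kernel
\begin{equation}\label{eqn:K}
K(u)=\sup_{\alpha,\alpha'\in\fa}\exp\Big(-\frac a2\,d(e^\alpha,ue^{\alpha'})-\frac12\sigma(\alpha+\alpha')\Big),\qquad u\in N.
\end{equation}
On the hyperbolic space, $K(u)=|u|^{1-n}$. In higher rank $K$ need not be in weak $L^1$, but we show that a suitable \emph{iterated} weak $L^1$ norm is finite.

\subsection{Geodesics and words of bounded length}
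Words with boundedly many letters are a standard device in solvable groups (see, e.g., \cite{CT}). Here we need them with no loss in the constant $a$.

\begin{lemma}\label{lem:shadow}
Let $\beta:[0,\tau]\to\fa$ and $u:[0,\tau]\to N$ be smooth paths starting at $0$ and at the identity. Suppose $|\gamma_i(\dot\beta)|\geq\eta>0$ for all $i$, and that $w=T_{-\beta}(u^{-1}\dot u)$ satisfies $|w|\leq L$, where $L\geq1$. Then $ue^\beta=u_-e^\beta u_+$ with $u_\pm\in N$ and $|\log u_\pm|\leq C_\eta L^{p_0}$. The exponent $p_0$ depends only on $N$.
\end{lemma}
\begin{proof}
Let $\fn_\pm$ be the sum of the blocks with $\pm\gamma_i(\dot\beta)>0$. These are subalgebras; let $P_\pm$ be the projections onto them. Define $u_+=\exp Z$, with $Z\in\fn_+$, and $u_-$, both starting at the identity, by
\[
\dot Z=-[\dot\beta,Z]+\frac{\ad Z}{e^{\ad Z}-1}P_+e^{\ad Z}w,\qquad u_-^{-1}\dot u_-=T_\beta P_-e^{\ad Z}w .
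\]
The first equation says $\dot u_+u_+^{-1}=e^{\ad Z}\dot\beta-\dot\beta+P_+e^{\ad Z}w$. So $u_-e^\beta u_+$ has left logarithmic derivative $\dot\beta+w$, as does $ue^\beta$.

The terms $\mathfrak c_j$ of the lower central series of $\fn$ are preserved by $P_\pm$. Hence, modulo $\mathfrak c_{j+1}$, the last term in the equation for $Z$ is linear in $w$ and polynomial in $Z$ modulo $\mathfrak c_j$. The linear part contracts at rate $c\eta$ by \eqref{eqn:contract}. Duhamel's formula and induction on $j$ bound $|Z|$ by $C_\eta$ times a fixed power of $L$. Then $|u_-^{-1}\dot u_-|$ obeys a bound of the same form with an extra factor $e^{-c\eta t}$. This bounds the distance of $u_-$ from the identity in $N$, and $|\log u_-|$ is at most polynomial in that distance.
\end{proof}

For a set $\calB=\exp\{\sum_iX_i:X_i\in\fn_i,\ |X_i|\leq C\}$ and $\ba=(\alpha_0,\dots,\alpha_q)\in\fa^{q+1}$, put
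\[
Q(\ba)=T_{\alpha_0}(\calB)\cdots T_{\alpha_q}(\calB),\qquad
V(\ba)=\exp\frac12\Big(\sigma(\alpha_0+\alpha_q)+\sum_{l=1}^q\Phi(\alpha_l-\alpha_{l-1})\Big).
\]

\begin{lemma}\label{lem:word}
One can fix $q\geq1$ and $\calB$ so that $K(u)\leq\sup\{V(\ba)^{-1}:u\in Q(\ba)\}$ for all $u\in N$.
\end{lemma}
\begin{proof}
It suffices to write every $x\in M$ as
\begin{equation}\label{eqn:word}
x=b_0e^{\beta_1}b_1\cdots e^{\beta_q}b_q,\qquad b_l\in\calB,\qquad\sum_l\Phi(\beta_l)\leq a\theta_x .
\end{equation}
Indeed, we then take $x=e^{-\alpha}ue^{\alpha'}$ and $\alpha_l=\alpha+\beta_1+\dots+\beta_l$. We call $\sum\Phi(\beta_l)$ the cost of the word.

Let $u(t)e^{\alpha(t)}$ be the unit speed geodesic from $o$ to $x$, with left-invariant velocity $\dot\alpha+w$. Since $\nabla_XH=-D_HX$ for left-invariant fields, $\la\ddot\alpha,H\ra=-\la D_Hw,w\ra$. Taking $H=H_0$ gives $\int|w|^2\d t\leq C$, and therefore $\int|\ddot\alpha|\,\d t\leq C$. So for small $\epsilon$ the geodesic splits into at most $C/\epsilon$ pieces, on each of which $\dot\alpha$ oscillates by at most $\epsilon$. It is enough to prove \eqref{eqn:word} for one piece, of length $\tau$, translated to start at $o$.

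By Lemma \ref{lem:structure}(iii) and compactness there are $\delta,\eta>0$ such that $|v|\leq1$ and $\Phi(v)\geq a-\delta$ imply $|\gamma_i(v)|\geq2\eta$ for all $i$. Suppose first that $\Phi(\dot\alpha(0))\geq a-\delta$. For small $\epsilon$, Lemma \ref{lem:shadow} applies with $\beta=\alpha$ and $L=1$. It gives a word of cost $\Phi(\alpha(\tau))\leq a\tau$.

Otherwise choose $v$ within $\epsilon$ of $\dot\alpha(0)$ from a fixed finite set of regular vectors. Then $|\alpha(t)-tv|\leq2\epsilon\tau$, so Lemma \ref{lem:shadow} applies with $\beta=tv$ and $L=e^{C\epsilon\tau}$. The endpoint is $u_-e^{\tau v}u_+e^{\alpha(\tau)-\tau v}$. By \eqref{eqn:contract}, $u_\pm=e^{sH_0}b_\pm e^{-sH_0}$ with $s=C'\epsilon\tau$ and $|\log b_\pm|\leq C_\epsilon$. The cost is at most $(a-\delta+C''\epsilon)\tau$. Here $C,C',C''$ do not depend on $\epsilon$, so we can fix $\epsilon\leq\delta/C''$.
\end{proof}

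\subsection{Reduction to diagonal automorphisms}
Let $\fn'$ be the ideal generated by the brackets $[\fn_i,\fn_j]$, $i\neq j$, and let $N'=\exp\fn'$. Then $N/N'$ is a direct product of groups $\bar N_i$, one for each block. We write $\bar u=(\bar u_i)$ for the image of $u$, and omit trivial factors. The Jacobian of $T_\alpha$ on $\bar N_i$ is $e^{\varrho_i\gamma_i(\alpha)}$ with $\varrho_i>0$. Put
\[
P(\ba)=\prod_i\max_le^{\varrho_i\gamma_i(\alpha_l)}.
\]
Let $T^0_\alpha$ be the automorphism that acts by $e^{\operatorname{Re}\lambda(\alpha)}$ on the generalized weight space of each weight $\lambda$. A \emph{cube} $\calC\subset N$ is the exponential of a centred cube in a fixed common eigenbasis of the $T^0_\alpha$. Set $Q^0(\ba)=T^0_{\alpha_0}(\calC)\cdots T^0_{\alpha_q}(\calC)$.

\begin{lemma}\label{lem:jordan}
For a sufficiently large cube the following holds. For each coset $uN'$ there is $\zeta\in N$ such that $(Q(\ba)\cap uN')\zeta^{-1}\subset Q^0(\ba)$ for all $\ba$.
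\end{lemma}
\begin{proof}
For $i\neq j$, $[\fn_i,\fn_j]$ lies in the sum of the remaining blocks. The Jacobi identity then shows that each $\fn_k^0$ is an ideal of $\fn$ which commutes with all these brackets, and hence with $\fn'$. So $\fn'$ lies in the subalgebra generated by the $\fn_i^1$.

Let $\fn^*$ be the real form of the span of the common eigenvectors of $\ad\fa$ in $\fn_{\mathbb C}$, and $N^*=\exp\fn^*$. It is a subalgebra and is the sum of its intersections with the blocks. It contains the $\fn_i^1$, where $\ad\fa$ is normal by Lemma \ref{lem:structure}(ii), and so it contains $\fn'$. On $\fn^*$ the maps $T^0_{-\alpha}T_\alpha$ are uniformly bounded.

Given $\ba$, let $l(i)$ maximize $\gamma_i(\alpha_l)$. Call $z\in N_i^0=\exp\fn_i^0$ \emph{$C$-small} if $|T_{-\alpha_{l(i)}}\log z|\leq C$. Up to a change of $C$, smallness is preserved by products and inverses. It is also preserved by conjugation with $T_{\alpha_l}(b)$ for bounded $b\in N$. Indeed, only the $\fn_i$-component of $\log b$ acts on $\fn_i^0$, and $T_{\alpha_l-\alpha_{l(i)}}$ has norm at most one on $\fn_i$.

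Each $b\in\calB$ is a product of bounded elements of $N^*$ and of the $N_i^0$. Moving the latter to the right, we write any $v\in Q(\ba)\cap uN'$ as
\[
v=T_{\alpha_0}(b_0^*)\cdots T_{\alpha_q}(b_q^*)\,z_1\cdots z_m,
\]
with $b_l^*\in N^*$ bounded and $z_i\in N_i^0$ being $C_1$-small, for a uniform $C_1$. Each $z_i$ belongs to the closed set $\mathcal Z_i=\{z\in N_i^0:\bar u_i\bar z^{-1}\in N^*/N'\}$, which depends only on the coset. As $\ba$ varies, the compact sets of $C_1$-small elements of $N_i^0$ are nested. So some $\zeta_i\in\mathcal Z_i$ lies in all those that meet $\mathcal Z_i$. Put $\zeta=\zeta_1\cdots\zeta_m$.

Now $z_i\zeta_i^{-1}$ is small and belongs to $N^*$. Move it to the left and absorb it into the factor with index $l(i)$. This gives $v\zeta^{-1}=\prod_lT_{\alpha_l}(\tilde b_l)$ with bounded $\tilde b_l\in N^*$, and such a product lies in $Q^0(\ba)$.
\end{proof}

\begin{lemma}\label{lem:fibre}
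For every cube there is $C$ such that the Haar measure of $\{v\in N':uv\in Q^0(\ba)\}$ is at most $CV(\ba)/P(\ba)$, for all $u$ and $\ba$.
\end{lemma}
\begin{proof}
Let $\calC_l=T^0_{\alpha_l}(\calC)$, and let $\mu_l$ be the uniform probability density on $\calC_l\calC_l\calC_l$. Take $v=v_0\cdots v_q$ with $v_l\in\calC_l$. Any choice of $y_l\in\calC_l\cap\calC_{l+1}$, $0\leq l<q$, gives a factorization $v=\prod_l y_{l-1}^{-1}v_ly_l$, where $y_{-1}$ and $y_q$ are the identity. Hence
\[
\mu_0*\dots*\mu_q(v)\geq c\,\frac{\prod_{l<q}|\calC_l\cap\calC_{l+1}|}{\prod_{l\leq q}|\calC_l|}=\frac{c'}{V(\ba)},
\]
because $|\calC_l\cap\calC_{l+1}|=|\calC|\exp\sum_i\min(\gamma_i(\alpha_l),\gamma_i(\alpha_{l+1}))$.

Integrating the convolution over $uN'$ gives the convolution of the projections of the $\mu_l$ to $N/N'$. The projection of $\mu_l$ is at most a constant times a product of probability densities on the $\bar N_i$, the $i$-th one bounded by $Ce^{-\varrho_i\gamma_i(\alpha_l)}$. A convolution of probability densities is bounded by the supremum of any one of them. So the integral is at most $C/P(\ba)$.
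\end{proof}

\subsection{The iterated weak norm}
Choose connected normal subgroups
\[
\{e\}=L_0\subset\dots\subset L_p=N'\subset L_{p+1}\subset\dots\subset L_{p'}=N
\]
such that the first $p$ quotients are one-dimensional (Engel's theorem) and the remaining ones are the $\bar N_i$. Write $\|F\|_{1,\infty}=\sup_{s>0}s|\{F>s\}|$. For a Borel function $F\geq0$ on $N$, set $F_0=F$ and
\[
F_j(u)=\big\|v\mapsto F_{j-1}(uv)\big\|_{L^{1,\infty}(L_j/L_{j-1})}.
\]
Then $F_j$ is a function on $N/L_j$. The operation $F\mapsto F_j$ is monotone and commutes with increasing limits. It also commutes with left and right translations, since conjugation by $N$ preserves the Haar measure of $L_j/L_{j-1}$. By Chebyshev's inequality, $F_j(u)\leq C\int_{L_j}F(uv)\,\d v$.

We need two facts about the real field expanded by all real power functions. First, it is o-minimal and polynomially bounded \cite{Mi1}. In particular, the members of a definable family of subsets of $\bbr$ are unions of boundedly many points and intervals \cite{vdD}, so their total length is a definable function of the parameters. Second, a definable function of $t$ is either eventually zero or asymptotic to $ct^s$, $c\neq0$, as $t\to\infty$ \cite{Mi2}.

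\begin{proposition}\label{prop:weak}
The number $K_{p'}$ is finite.
\end{proposition}
\begin{proof}
Fix coordinates on $\fa$ and the cube of Lemma \ref{lem:jordan}. For $t\geq1$ let
\[
G^t(u)=\sup\{P(\ba)/V(\ba):u\in Q^0(\ba),\ |\ba|_\infty\leq\log t\},
\]
with $\sup\emptyset=0$. Rounding $\ba$ to an integer point changes $P/V$ by a bounded factor, and preserves membership in $Q^0$ once the cube is enlarged. So Lemma \ref{lem:fibre} gives
\[
\omega(t):=\sup_u\,(G^t)_p(u)\leq C\sup_u\int_{N'}G^t(uv)\,\d v\leq C(1+\log t)^{r(q+1)}.
\]

Use exponential coordinates on $N$, and take the exponentials of the coordinates of $\ba$ as parameters; they range over $[1/t,t]$. The group law is polynomial, and $T^0_{\alpha_l}$, $P$, $V$ are built from real powers, products and maxima of the parameters. Thus $G^t(u)$ is definable in $(t,u)$. The first $p$ weak norms involve only lengths of subsets of $\bbr$, so $\omega$ is definable too. It grows more slowly than every positive power of $t$, and is therefore \emph{bounded}. Consequently $G=\lim_{t\to\infty}G^t$ satisfies $G_p\leq C$.

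Let $\bar\calB_i$ be the image of $\calB$ in $\bar N_i$, and for $v\in\bar N_i$ put
\[
[v]_i=\inf\{e^{\varrho_i\gamma_i(\alpha)}:v\in T_\alpha(\bar\calB_i^{\,q+1})\}.
\]
These sets are nested by \eqref{eqn:contract}. Hence $[\,\cdot\,]_i^{-1}\in L^{1,\infty}(\bar N_i)$, and $\prod_i[\bar u_i]_i\leq P(\ba)$ whenever $u\in Q(\ba)$. By Lemmas \ref{lem:word} and \ref{lem:jordan}, on almost every coset of $N'$,
\[
K(u)\leq G(u\zeta^{-1})\prod_i[\bar u_i]_i^{-1},
\]
with $\zeta$ constant on the coset. So $K_p(u)\leq C\prod_i[\bar u_i]_i^{-1}$, and the remaining weak norms are finite.
\end{proof}

\subsection{Proof of Theorem \ref{thm:HLS}}
We use the weak Young inequality in the following form \cite[Theorem 6.36]{Fo}. If $k\geq0$ is a kernel on a product of $\sigma$-finite spaces, with $\|k(x,\cdot)\|_{1,\infty}\leq\Lambda$ and $\|k(\cdot,y)\|_{1,\infty}\leq\Lambda$ for all $x,y$, then for $f,g\geq0$,
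\begin{equation}\label{eqn:young}
\iint k(x,y)^{1/2}(f(x)g(y))^{3/4}\leq C\Lambda^{1/2}\Big(\int f\int g\Big)^{3/4}.
\end{equation}
Apply this on each pair of cosets of $L_1$, then of $L_2/L_1$, and so on. Each step replaces $K_{j-1}$ by $K_j$, and $f,g$ by their integrals over the fibres. By Proposition \ref{prop:weak},
\begin{equation}\label{eqn:HLSN}
\iint_{N\times N}K(u^{-1}u')^{1/2}(f(u)g(u'))^{3/4}\,\d u\,\d u'\leq C\Big(\int_Nf\int_Ng\Big)^{3/4}.
\end{equation}
In particular $K<\infty$ a.e.

For $x=ue^\alpha$ and $y=u'e^{\alpha'}$, define $\xi$ by
\[
e^{-\frac a2d(x,y)-\frac12\sigma(\alpha+\alpha')}=K(u^{-1}u')\,e^{-a\xi/2}.
\]
Then $\xi\geq0$ by \eqref{eqn:K}. Fix $u$ and $y$, so that $\xi=d+\la\nu,\alpha\ra+\text{const}$. For $j,D\geq1$ consider the set of $\alpha$ with $\xi\leq j$ and $d\leq D$. On it, $\la\nu,\alpha\ra$ ranges in an interval of length $D+j$. Take two of its points $\alpha_1,\alpha_2$ with the same value of $\la\nu,\alpha\ra$, at distances $d_1\geq d_2$ from $y$. Since $\xi\geq0$ at their midpoint, the distance $d_0$ from the midpoint to $y$ is at least $d_1-j$. Nonpositive curvature gives
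\[
\tfrac14|\alpha_1-\alpha_2|^2\leq\tfrac12(d_1^2+d_2^2)-d_0^2\leq2Dj .
\]
So the set has measure at most $C(jD)^{(r+1)/2}$.

Let $k=e^{-a\xi/2}(1+d)^{-(r+1)/2}$. Splitting according to $j-1\leq\xi<j$, we get
\[
|\{\alpha:k>s\}|\leq Cs^{-1}\sum_{j\geq1}j^{(r+1)/2}e^{-a(j-1)/2}\leq C/s .
\]
The same holds in $\alpha'$. Apply \eqref{eqn:young} in $(\alpha,\alpha')$ to $fe^{-\sigma}$ and $ge^{-\sigma}$, which are probability densities for $\d u\,\d\alpha$, and then apply \eqref{eqn:HLSN}. The result is
\[
\iint_{M\times M}e^{-h_\flat(d)/4}(f(x)g(y))^{3/4}\,\d x\,\d y\leq C .
\]
We have $e^{-h_*/2}\leq Ce^{-h_\flat/2}+C\theta^{-n}\mathbf 1_{\theta\leq1}$, and \eqref{eqn:young} applies directly to the last kernel. So we may replace $h_\flat$ by $h_*$. Jensen's inequality for the probability measure $f\otimes g$ now gives \eqref{eqn:HLS}.

For \eqref{eqn:HLS1}, note that $|\alpha|\leq R$ and $|\alpha'|\leq R'$ on the supports. Use $\xi\geq0$ and H\"older's inequality in $(\alpha,\alpha')$ in place of \eqref{eqn:young}. This gives $\iint e^{-ad/4}(fg)^{3/4}\leq C(RR')^{1/4}$, and we apply Jensen's inequality again. \qed
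\medskip

Taking $f=g$ proportional to $e^{-a\theta_x}\mathbf 1_{B_R}$ in \eqref{eqn:HLS} and using $d\leq\theta_x+\theta_y$, we obtain
\begin{equation}\label{eqn:growth}
\int_{B_R}e^{-a\theta_x}\,\d x\leq C(1+R)^{(r+1)/2}.
\end{equation}

\section{Existence of a global minimizer on homogeneous manifolds}\label{sec:exist}
By \eqref{eqn:HLS},
\begin{equation}\label{eqn:coercive}
E[\rho]\geq-C+\frac12\iint(h-h_*)(d(x,y))\rho(x)\rho(y)\,\d x\,\d y,
\end{equation}
which proves the first assertion of Theorem \ref{thm:exist}. Near the critical growth this does not control the first moment, so we will obtain tail bounds from the Euler-Lagrange equation.

\begin{lemma}[Compactness]\label{lem:compact}
Suppose $h-h_*$ is bounded below and tends to $+\infty$ at $0$. Let $\rho_k\in\calA$ satisfy $E[\rho_k]\leq C$, with $\theta_x$ uniformly integrable with respect to the $\rho_k$. Then a subsequence converges weakly to some $\rho\in\calA$, and $E[\rho]\leq\liminf E[\rho_k]$ along it.
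\end{lemma}
\begin{proof}
By \eqref{eqn:coercive}, $\rho_k\otimes\rho_k(d<2\delta)\to0$ as $\delta\to0$, uniformly in $k$. Hence so does $\sup_y\int_{B_\delta(y)}\rho_k$. Since $h\geq2n\log\theta-C$ on $(0,1]$, \eqref{eqn:neg} and \eqref{eqn:short} with a small fixed $\delta$ give $E[\rho_k]\geq\frac12\int\rho_k\log_+\rho_k-C$. So a subsequence converges weakly in $L^1$, together with its first moments, and $\calS$ is lower semi-continuous along it.

The interaction with the potential $\max(h,-L)$ is weakly lower semi-continuous. By \eqref{eqn:short} again, it differs from the interaction with $h$ by an amount that tends to $0$ as $L\to\infty$, uniformly in $k$.
\end{proof}

Put $\Psi(f,g)=\calS[f]+\calS[g]+\iint h(d)f(x)g(y)$. If $h-h_*$ is bounded below, then $\Psi\geq-C$. If $g=\sum\mu_ig_i$ is a finite convex combination of densities carried by disjoint sets, then
\begin{equation}\label{eqn:mix}
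\Psi(f,g)=\sum_i\mu_i\big(\Psi(f,g_i)+\log\mu_i\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
\emph{\underline{Step 1.}} By Lemma \ref{lem:compact}, $E$ has a minimizer $\rho^{(k)}$ among the densities supported in $\overline{B_k}$. By truncation, $E[\rho^{(k)}]$ decreases to $\inf_\calA E$. By \eqref{eqn:coercive} there is $R_0$ with $\rho^{(k)}\otimes\rho^{(k)}(d\geq R_0)\leq1/10$ for all $k$. After moving each $\rho^{(k)}$ by an isometry, we have
\begin{equation}\label{eqn:tight}
\int_{B_{R_0}}\rho^{(k)}\geq\frac9{10}.
\end{equation}
By Lemma \ref{lem:compact}, it remains to show that $\theta_x$ is uniformly integrable.

We drop the index $k$; no constant below depends on it. Let $\Sigma_0=B_1$ and $\Sigma_j=B_{2^j}\setminus B_{2^{j-1}}$. Let $\mu_j$ be the mass of $\Sigma_j$ and, if $\mu_j>0$, let $\rho_j=\rho\mathbf 1_{\Sigma_j}/\mu_j$. Integrating the equation of Lemma \ref{lem:EL} against $\rho_j$ gives
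\begin{equation}\label{eqn:shell}
\log\mu_j+\Psi(\rho_j,\rho)=2E[\rho]\leq C .
\end{equation}

\emph{\underline{Step 2.}} Let $\rho'$ be the normalized restriction of $\rho$ to $B_{R_0}$, so that $\calS[\rho']\geq-\log|B_{R_0}|$. For large $j$, Jensen's inequality and \eqref{eqn:growth} yield
\[
\Psi(\rho_j,\rho')\geq\int\rho_j(\log\rho_j+a\theta_x)+(r+1)j\log2-C\geq\frac{r+1}2j\log2-C .
\]
For the rest of $\rho$ use $\Psi\geq-C$. Then \eqref{eqn:mix}, \eqref{eqn:tight} and \eqref{eqn:shell} give
\begin{equation}\label{eqn:tail}
\mu_j\leq C2^{-\frac9{20}(r+1)j}.
\end{equation}
If $r\geq2$, then $\frac9{20}(r+1)>1$. So $\sum2^j\mu_j$ converges uniformly and the proof is complete.

\emph{\underline{Step 3.}} Let $r=1$. Replacing $\phi$ by $\min(\phi,\log\theta)$, we may assume $\phi\leq\log\theta$. For $i\leq j-2$ we have $d\geq2^{j-2}$ on $\Sigma_j\times\Sigma_i$, so \eqref{eqn:HLS1} gives
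\[
\Psi(\rho_j,\rho_i)\geq(j-i)\log2+\phi(2^{j-2})-C .
\]
For the other $i$ use $\Psi\geq-C$. By \eqref{eqn:tail}, the quantities $\sum i\mu_i$, $\sum\mu_i|\log\mu_i|$ and $j\sum_{i>j-2}\mu_i$ are bounded. So \eqref{eqn:mix} and \eqref{eqn:shell} give $2^j\mu_j\leq Ce^{-\phi(2^{j-2})}$. This is summable by the hypothesis on $\phi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:border}]
Take first $h=h_\flat-L\mathbf 1_{[0,1]}$. Comparison with the uniform density on $B_{1/2}$ gives $E[\rho^{(k)}]\leq C-L/2$. Since $E_\flat$ is bounded below, $\rho^{(k)}\otimes\rho^{(k)}(d>1)\leq C/L$. For large $L$ we obtain \eqref{eqn:tight}, and Step 2 produces a minimizer.

For the second example, let $e(R)$ be the infimum of $E_\flat$ over those $\rho\in\calA$ with $\rho\otimes\rho(d\leq R)\leq\frac12$. It is non-decreasing, and bounded by \eqref{eqn:spread} and \eqref{eqn:HLS}. Call its limit $e_\infty$. Choose a non-increasing, $a$-Lipschitz function $g$ with $g>4(e_\infty-e)$ and $g\to0$, and put $h=h_\flat+g$. Each $\rho\in\calA$ has an $R$ with $\rho\otimes\rho(d\leq R)=\frac12$, so $E[\rho]\geq e(R)+g(R)/4>e_\infty$.

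It remains to see that $\inf E=e_\infty$. Take $\rho_k$ admissible for $e(k)$ with $E_\flat[\rho_k]\to e_\infty$. It suffices to show that $d\to\infty$ in $\rho_k\otimes\rho_k$-probability. If not, then along a subsequence and after isometries, a fixed ball $B_{R_0}$ has mass at least $\epsilon>0$. Let $\rho_k'$ be the normalized restriction to this ball, and form $\Psi$ with $h_\flat$. By \eqref{eqn:mix}, $\Psi(\rho_k,\rho_k')\leq C$. On the other hand, $e^{-a\theta_x}(1+\theta_x)^{-r-1/2}$ is integrable by \eqref{eqn:growth}, so
\[
\Psi(\rho_k,\rho_k')\geq\int\rho_k(\log\rho_k+h_\flat(\theta_x))-C\geq\frac12\int\rho_k\log(1+\theta_x)-C .
\]
Thus the $\rho_k$ are tight, contradicting $\rho_k\otimes\rho_k(d\leq k)\leq\frac12$.
\end{proof}

\section{Failure of linear growth on general manifolds}\label{sec:general}
We now prove Theorem \ref{thm:general}. With a potential of slope $A$, an error $m$ in the constraint $\int\log_ox\,\rho=0$ can be corrected at cost $A|m|$ by sending a vanishing mass to infinity. We construct a manifold on which this is cheaper than any other correction.

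\subsection{The manifold}
Fix a smooth convex $f$ with $f=1$ on $(-\infty,0]$, $f'>0$ on $(0,\infty)$ and $f'=1$ on $[1,\infty)$. Let $\chi=e^f-e$. Let $\chi_R$ be smooth, equal to $\chi$ on $(-\infty,R]$ and affine on $[R+1,\infty)$, with $0\leq\chi_R''\leq\chi''$. On the surface with metric $\d s^2+f(s)^2\d t^2$, let $\tau$ be the signed distance to the geodesic $\{t=\Lambda R\}$, so that $\tau=t-\Lambda R$ where $s\leq0$. With $k=n-2$, give $M=\bbr^2\times\bbr^k$ the metric
\[
\d s^2+f(s)^2\d t^2+F^2|\d z|^2,\qquad F=f(s)+\chi_R(-s)+\chi(\tau).
\]
Where $\tau>0$ we have $0\leq\nabla^2\tau\leq C$. Hence $F\geq1$ is convex on the surface, and $|\nabla F|+|\nabla^2F|\leq CF$ uniformly in $\Lambda,R\geq1$. By the warped product formulas \cite{BO}, $M$ is a Cartan-Hadamard manifold with $\calK\geq-C_0$. Both $C_0$ and the constant $b$ in \eqref{eqn:neg} can be chosen independently of $\Lambda$ and $R$.

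Fix any $A>2b+1$ and put $\Lambda=10(A+b)$ and $D=(\Lambda+1+4/\Lambda)R$. The pole will be $o=(\epsilon,0,0)$.

\begin{lemma}\label{lem:wall}
There are $c,\epsilon>0$ such that the following hold for all large $R$.
\begin{enumerate}[(i)]
\item Some density $\rho^*$, with support of diameter at most $D$, satisfies
\[
\calS[\rho^*]+A\Big|\int\log_ox\,\rho^*\Big|\leq-(k+c)R.
\]
\item No $\rho\in\calP_o(M)$ with support of diameter at most $D$ satisfies both $\calS[\rho]\leq-(k+c)R$ and $\rho\leq e^{-kR+A\theta_x}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $t_1=-R/\Lambda$, $t_2=(\Lambda+1+1/\Lambda)R$, and
\begin{align*}
S_1&=\{-R-1\leq s\leq-R,\ |t-t_1|\leq1,\ \sqrt R\leq|z|\leq\sqrt R+1\},\\
S_2&=\{-1\leq s\leq0,\ |t-t_2|\leq1,\ |z|\leq1\}.
\end{align*}
Up to constant factors their volumes are at least $e^{kR}$ and $e^{k(1+1/\Lambda)R}$. To join two points, we may change $z$ only where $s=0$ and $t\leq\Lambda R$, since $F=1$ there. A path from $S_1$ to $S_2$ through $(s,t)=(0,\Lambda R)$ has length at most $(\Lambda+1+3/\Lambda)R+O(\sqrt R)$. Each $S_i$ has diameter at most $3R$. So $S_1\cup S_2$ has diameter at most $D$.

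Let $o_0$ be the origin. The sets $\{s\leq0\}$ and $\{t\leq\Lambda R\}$ have totally geodesic boundaries, so they are convex. Along geodesics $F^2\dot z$ is constant. A geodesic from $o_0$ to $S_1$ runs in the product of the $t$-line with $\d s^2+F(s)^2|\d z|^2$. At unit speed in the second factor, $|\dot s|\geq|\dot s(0)|$, and so
\[
\sqrt R\leq|\dot s(0)|^{-1}\int_{-R-1}^0F^{-2}\,\d s\leq C|\dot s(0)|^{-1}.
\]
Thus the $(s,t)$-components of $\log_{o_0}$ on $S_1$ are $(0,t_1)+O(\sqrt R)$.

Along a unit speed geodesic from $o_0$ to $S_2$, $s$ is concave and non-positive. Hence $s\geq-1$ and $\dot s(0)=O(1/R)$. The geodesic spends time at least $\Lambda R$ in $\{t\leq\Lambda R\}$, where $t$ is affine and $F\leq C$, so $\dot z(0)=O(1/R)$. Thus the $(s,t)$-components on $S_2$ are $(0,t_2)+O(1)$.

Let $\rho^*$ be the mixture of the uniform densities on $S_1,S_2$ with weights $1-\mu,\mu$, where $(1-\mu)t_1+\mu t_2=0$. The weight $\mu>0$ does not depend on $R$. The $z$-components cancel by symmetry, so $\int\log_{o_0}x\,\rho^*=O(\sqrt R)$. By Hessian comparison, $|\int\log_ox\,\rho^*|\leq C\epsilon\Lambda R+O(\sqrt R)$. Also $\calS[\rho^*]\leq-(k+\mu/\Lambda)R+O(1)$. Take $c=\mu/(2\Lambda)$ and $\epsilon<1$ small.

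(ii) Define $\eta>0$ by $f(\epsilon)\sqrt{1-\eta^2}=f(\epsilon/2)$, and consider unit speed geodesics from $o$ with $\dot s(0)\geq-\eta$. As long as $s\geq0$ and $t\leq\Lambda R$, we have $F=f$. So for a constant $p\in[0,f(\epsilon)]$,
\[
\dot s^2=1-p^2/f^2,\qquad\ddot s=p^2f'/f^3,\qquad|\dot t|\leq p/f^2 .
\]
These geodesics stay in $\{s\geq\epsilon/2\}$ and reach $s=2$ in bounded time. After that, $1-\dot s$ and $|\dot t|$ are integrable. Hence $s(x)\geq\theta_x-C$ and $|t(x)|\leq C$ at all their points $x$, with $C$ independent of $R$. Call these points \emph{escaping}.

Suppose $\rho$ is as in (ii). Since $\log_o$ is $1$-Lipschitz,
\begin{equation}\label{eqn:bary}
\theta_x\leq\int d(x,y)\rho(y)\,\d y\qquad\text{for all }x\in M,\ \rho\in\calP_o(M).
\end{equation}
So $\rho$ is supported in $\overline{B_D}$. The set $\overline{B_D}\cap\{\tau\leq R\}$ has volume at most $e^{kR+O(\log R)}$. By the entropy bound, the support contains a point $y$ with $\tau(y)>R$.

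Let $x$ be an escaping point of the support. The geodesic from $x$ to $y$ reaches $\{t=\Lambda R\}$ after a length of at most $D-R$. This initial part cannot stay where $f\geq2$, since its length would then be at least $2(\Lambda R-C)$. So its length is at least
\[
\int\big(\sqrt{1-f^{-2}}\,|\dot s|+|\dot t|\big)\geq\theta_x+\Lambda R-C .
\]
It follows that $x\in B_{5R/\Lambda}$. By the pointwise bound on $\rho$, this ball has mass at most $Ce^{-kR+5(A+b)R/\Lambda}\leq Ce^{-R/2}$. On the rest of the support, $\la\log_ox,\partial_s\ra\leq-5\eta R/\Lambda$. For large $R$ this contradicts $\rho\in\calP_o(M)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
Fix $R$ as in Lemma \ref{lem:wall}.

\emph{\underline{Step 1.} The potential.} For $\lambda\in T_oM$ let
\[
I_j(\lambda)=\log\int_{j\leq\theta_x<j+1}e^{\lambda\cdot\log_ox-A\theta_x}\,\d x,\qquad\Gamma=\{\lambda:\limsup_{j}I_j(\lambda)/j\leq0\}.
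\]
The functions $I_j/j$ are uniformly Lipschitz. Also $|\lambda|\leq A$ on $\Gamma$, since $\exp_o$ does not decrease volume. So $\Gamma$ is compact and $\sup_\Gamma I_j\leq o(j)$. Choose a non-negative, non-decreasing Lipschitz function $g=o(\theta)$ with $g(j)\geq\sup_\Gamma I_j+3\log(j+2)$. For $L\in\mathbb N$ let
\[
h_L(\theta)=(L+A\theta+g(\theta))\mathbf 1_{\theta>D},
\]
and let $E_L$ be the corresponding energy. By \eqref{eqn:neg} and \eqref{eqn:bary},
\begin{equation}\label{eqn:EL-lower}
E_L[\rho]\geq\Big(\frac A2-b\Big)\int\theta_x\rho+\frac L2\,\rho\otimes\rho(d>D)-C\qquad\text{on }\calP_o(M).
\end{equation}

Let $m=\int\log_ox\,\rho^*$. Let $\sigma_\delta$ be the image under $\exp_o$ of the uniform density on the unit ball centred at $-(1-\delta)m/\delta$. Then $(1-\delta)\rho^*+\delta\sigma_\delta\in\calP_o(M)$, and $\sigma_\delta$ is uniformly bounded. Letting $\delta\to0$ gives
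\begin{equation}\label{eqn:EL-upper}
\inf_{\calP_o(M)}E_L\leq\calS[\rho^*]+A|m|\leq-(k+c)R .
\end{equation}

\emph{\underline{Step 2.} Nonexistence.} Suppose that every $E_L$ has a minimizer $\rho_L$ in $\calP_o(M)$. By \eqref{eqn:EL-lower} and \eqref{eqn:EL-upper}, the first moments of the $\rho_L$ are bounded. So, with $W_L=h_L(d)$,
\[
-C\leq W_L*\rho_L-A\theta_x-g(\theta_x)\leq C+L .
\]
By Lemma \ref{lem:EL}, $\rho_L=\exp(c_L+\lambda_L\cdot\log_ox-W_L*\rho_L)$, where $c_L=2E_L[\rho_L]-\calS[\rho_L]\leq C$. Since $\rho_L$ is integrable, the upper bound on $W_L*\rho_L$ forces $\lambda_L\in\Gamma$. The lower bound and the choice of $g$ then show that $\{j\leq\theta_x<j+1\}$ has $\rho_L$-mass at most $C(j+2)^{-3}$, uniformly in $L$. Moreover $\rho_L\leq e^{c_L+A\theta_x}$.

So a subsequence converges weakly in $L^1$, with its first moments, to some $\rho\in\calP_o(M)$. By \eqref{eqn:EL-lower}, the support of $\rho$ has diameter at most $D$. By \eqref{eqn:EL-upper},
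\[
\calS[\rho]\leq\liminf\calS[\rho_L]\leq-(k+c)R .
\]
Finally $E_L[\rho_L]\leq E_L[\rho]=\calS[\rho]$, so $\limsup c_L\leq\calS[\rho]$ and $\rho\leq e^{-kR+A\theta_x}$. This contradicts Lemma \ref{lem:wall}(ii).

Hence some $E_L$ has no minimizer. Multiplying the metric tensor by $C_0$ gives $\calK\geq-1$ and turns the slope into $A/\sqrt{C_0}$, which is as large as we wish. \qed

\appendix
\section{Proof of Lemma \ref{lem:structure}}\label{app}
Let $\calR$ be the curvature form on $\Lambda^2\fs$, with the sign for which $\kappa(X,Y)=\calR(X\wedge Y,X\wedge Y)\leq0$. For left-invariant fields, $\nabla_XY=\frac12[X,Y]+U(X,Y)$, where $2\la U(X,Y),Z\ra=\la[Z,X],Y\ra+\la[Z,Y],X\ra$. For $H\in\fa$ this gives $\nabla_XH=-D_HX$ and $\nabla_H=\ad H-D_H$. Hence
\begin{gather}
\calR(X\wedge Y,Z\wedge H)=\la-\nabla_XD_HY+\nabla_YD_HX+D_H[X,Y],Z\ra,\label{eqn:R}\\
\kappa(X,H)=|D_HX|^2-2\la[H,X],D_HX\ra.\label{eqn:kXH}
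\end{gather}

\emph{Part (i).} Apply \eqref{eqn:kXH} to the real and imaginary parts of an eigenvector $X\in\fn_{\mathbb C}$ of $\ad H$ whose eigenvalue has real part zero. We find $D_HX=0$, so $X$ is also an eigenvector of the adjoint. The span of such eigenvectors therefore has an invariant orthogonal complement, which must be the sum of the generalized eigenspaces for the other eigenvalues. Taking $H$ generic in $\ker\gamma_i$ shows that $\fn_i$ is orthogonal to the other blocks and that $D_H|_{\fn_i}=\gamma_i(H)D_i$. Clearly $\tr D_i=1$. For $X\neq0$, the function $|T_{tH_0}X|^2$ is positive, convex by \eqref{eqn:kXH}, and tends to $0$ at $-\infty$. So its derivative is positive, and $D_i>0$.

\emph{Part (ii).} Let $i,j,k$ be distinct, $X\in\fn_i$, $Y\in\fn_j$, $Z\in\fn_k$. We claim that
\begin{equation}\label{eqn:cubic}
\la[D_HX,Y]+[X,D_HY],Z\ra=0\qquad\text{for }H\in\ker\gamma_k .
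\end{equation}
We may assume that $\gamma_k$ is a positive combination of $\gamma_i$ and $\gamma_j$, since otherwise $[\fn_i,\fn_j]\perp\fn_k$. Choose $H_1\in\ker\gamma_j$ and $H_2\in\ker\gamma_i$ with $\gamma_k(H_1)=\gamma_k(H_2)=1$. Then $(H_1+t(X+Z))\wedge(H_2+t(Y+Z))=\omega_0+t\omega_1+t^2\omega_2$, where $\omega_0=H_1\wedge H_2$ and
\[
\omega_1=X\wedge H_2-Y\wedge H_1+Z\wedge(H_2-H_1),\qquad\omega_2=X\wedge Y+X\wedge Z+Z\wedge Y .
\]
By \eqref{eqn:R} and (i), $\calR(\omega_0,\cdot)=0$ and $\calR(\omega_1,\omega_1)=0$. The curvature is non-positive for both signs of $t$, so its cubic coefficient $2\calR(\omega_1,\omega_2)$ vanishes.

Each summand of $\omega_1$ is a plane of zero curvature, hence a maximum point of $\kappa$. It is thus $\calR$-orthogonal to every plane with which it shares a vector. Three terms of $\calR(\omega_1,\omega_2)$ remain. Put $p_1=\la[D_{H_1}X,Y],Z\ra$, $p_2=\la[X,D_{H_2}Y],Z\ra$ and $p_3=\la[X,Y],D_{H_1}Z\ra$. By \eqref{eqn:R},
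\begin{align*}
\calR(X\wedge Y,Z\wedge(H_2-H_1))&=(p_1-p_2)/2,\\
-\calR(X\wedge Z,Y\wedge H_1)&=(p_1-p_3)/2,\\
\calR(Z\wedge Y,X\wedge H_2)&=(p_3-p_2)/2 .
\end{align*}
Hence $p_1=p_2$, which is \eqref{eqn:cubic}.

Define $J_Z:\fn_i\to\fn_j$ by $\la J_ZX,Y\ra=\la[X,Y],Z\ra$. We have shown that $J_ZD_{H_1}=D_{H_2}J_Z$. The map $A=\ad H_1$ is a derivation, so $J_{A^*Z}=J_ZA+A^*J_Z$. On $\fn_j$ it is skew and commutes with $\ad H_2$, hence with $D_{H_2}$. Applying the intertwining relation to $Z$ and to $A^*Z$ gives $J_Z[A,D_i]=0$. Elements of $\ker\gamma_i$ commute with $D_i$, so $J_Z[\ad H,D_i]=0$ for all $H\in\fa$.

Now $\fn_i^0$ is the common kernel of all the $J_Z$, as $j,k,Z$ vary. It is invariant under $\ad\fa$ and $D_i$, and hence under the adjoints. So $\fn_i^1$ is invariant too, and $[\ad H,D_i]$ maps it into $\fn_i^1\cap\fn_i^0=0$.

\emph{Part (iii).} For distinct $i,j,k$, let $c_{ij}^k$ be the sum of $\la[X,Y],Z\ra^2$ over orthonormal bases of $\fn_i,\fn_j,\fn_k$. We first prove
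\begin{equation}\label{eqn:roots}
\la\gamma_i,\gamma_j\ra\geq\frac12\sum_{k\neq i,j}\big(c_{ik}^j+c_{jk}^i-c_{ij}^k\big),\qquad i\neq j .
\end{equation}
Let $X\in\fn_i$ and $Y\in\fn_j$ be eigenvectors of $D_i$ and $D_j$. Choose $H\in\ker\gamma_i$, depending only on the eigenvalue of $Y$, so that $D=D_H$ satisfies $DY=Y$. Put $J=[X,Y]$ and $U(X,Y)=U'+U''$, where $2\la U',Z\ra=\la[Z,X],Y\ra$ and $2\la U'',Z\ra=\la[Z,Y],X\ra$. The vectors $J,U',U''$ lie in sums of blocks with $\gamma_k=x\gamma_i+y\gamma_j$, where $(x,y)$ has signs $(+,+)$, $(-,+)$, $(+,-)$ respectively. So they occupy different blocks, on all of which $D$ is invertible. The curvature formula for left-invariant metrics \cite[7.30]{Be} reduces to
\[
\kappa(X,Y)=-\tfrac34|J|^2+|U'|^2+|U''|^2-\la D_iX,X\ra\la D_jY,Y\ra\la\gamma_i,\gamma_j\ra .
\]

For $Z$ in the sum of these blocks, $\kappa(X+tZ,H+tY)$ has a maximum at $t=0$. Its $t^2$-coefficient gives $\kappa(X,Y)+\kappa(Z,H)+2\ell(Z)\leq0$, where by \eqref{eqn:R} and then \eqref{eqn:cubic},
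\begin{align*}
\ell(Z)&=\calR(X\wedge Y,Z\wedge H)+\calR(Z\wedge Y,X\wedge H)\\
&=-\la J,Z\ra+\la[Y,Z],X\ra+\la\tfrac32J-U'-U'',DZ\ra\\
&=-\la J,Z\ra+\la\tfrac32J-U'+U'',DZ\ra .
\end{align*}
Take $Z=\frac12J+D^{-1}(U''-U')$. The vectors $U',U''$ lie in $\bigoplus_k\fn_k^1$, where $\kappa(\,\cdot\,,H)=-|D\,\cdot\,|^2$ by (ii). Therefore
\begin{multline}\label{eqn:pointwise}
\la D_iX,X\ra\la D_jY,Y\ra\la\gamma_i,\gamma_j\ra\geq2|U'|^2+2|U''|^2\\
-\tfrac74|J|^2+\tfrac32\la J,DJ\ra+\tfrac14|DJ|^2-\tfrac12\la[H,J],DJ\ra .
\end{multline}

Sum over orthonormal eigenbases adapted to the splittings in (ii). We have $J=0$ unless $X\in\fn_i^1$ and $Y\in\fn_j^1$. On a pair of eigenspaces there, $T_{tH}$ is orthogonal on the first and $e^t$ times an orthogonal map on the second. So the corresponding partial sum satisfies $\sum|T_{tH}J|^2=e^{2t}\sum|J|^2$. Differentiating once and twice gives
\[
\sum\la J,DJ\ra=\sum\la[H,J],DJ\ra=\sum|J|^2,
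\]
and then $\sum|DJ|^2\geq\sum|J|^2$ by the Cauchy-Schwarz inequality. The second line of \eqref{eqn:pointwise} thus sums to at least $-\frac12\sum_kc_{ij}^k$. Since $4\sum|U'|^2=\sum_kc_{ik}^j$, $4\sum|U''|^2=\sum_kc_{jk}^i$ and $\tr D_i=\tr D_j=1$, we obtain \eqref{eqn:roots}.

Now choose signs $\varepsilon_i=\pm1$, and let $\delta_{ij}=|\varepsilon_i-\varepsilon_j|/2$. By \eqref{eqn:roots} and the triangle inequality for $\delta$,
\[
a^2-\Big|\sum_i\varepsilon_i\gamma_i\Big|^2=4\sum_{i<j}\delta_{ij}\la\gamma_i,\gamma_j\ra\geq2\sum_{i<j}\sum_{k\neq i,j}(\delta_{ik}+\delta_{jk}-\delta_{ij})c_{ij}^k\geq0 .
\]
Hence $\Phi(H)\leq a|H|$. If $|H|=1$ and $\Phi(H)=a$, then every choice of signs with $\varepsilon_i\gamma_i(H)\geq0$ gives the same linear form $\sum\varepsilon_i\gamma_i=a\la H,\cdot\ra$. This is impossible if some $\gamma_i(H)$ vanishes. \qed

\end{document}
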